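\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\KK{{\boldsymbol K}}
\def\LL{{\boldsymbol L}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\mo{{\mathfrak o}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fr}{Fr}

\title[Function fields from commuting pairs]
{A direct reconstruction of function fields from commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

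\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bogomolov and Tschinkel that a
function field of dimension $\ge 2$ over $\overline{\F}_p$ is determined,
up to purely inseparable extensions, by the commuting pairs in its
abelianized pro-$\ell$ Galois group. The proof treats all dimensions at
once and assumes no result of anabelian geometry.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\ell$ be a prime and $k$ an algebraic closure of a finite field of
characteristic $p\ne\ell$. A \emph{function field} over $k$ is a finitely
generated extension $K$. Write $\dim K$ for its transcendence degree,
$\bar K$ for its perfect closure, and $\G_K$ for the maximal pro-$\ell$
quotient of its absolute Galois group. Put
$$
\G^a_K=\G_K/[\G_K,\G_K],\qquad \G^c_K=\G_K/[[\G_K,\G_K],\G_K].
$$
Two elements of $\G^a_K$ form a \emph{commuting pair} if their lifts to
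$\G^c_K$ commute. Among the subgroups of $\G^a_K$ that lift to abelian
subgroups of $\G^c_K$, the maximal ones which are not topologically cyclic
form a set $\Sigma_K$. Once a generator of $\Z_\ell(1)$ is fixed, Kummer
theory identifies $\G^a_K$ with
$\Hom(K^*,\Z_\ell)=\Hom(\bar K^*,\Z_\ell)$.
We prove the main theorem of Bogomolov and Tschinkel \cite{BT11}:

\begin{Theo}\label{thm:main}
Let $K$ and $L$ be function fields over algebraic closures $k$ and $l$ of
finite fields of characteristic $\ne\ell$, with $\dim K\ge2$. Let
$$
\Psi\colon\G^a_K\longrightarrow\G^a_L
$$
be an isomorphism of pro-$\ell$ groups carrying $\Sigma_K$ onto $\Sigma_L$.
Then there are a unit $\epsilon\in\Z_\ell^*$ and a field isomorphism
$\mu\colon\bar L\to\bar K$, with $\mu(l)=k$, which induces
$\epsilon^{-1}\Psi$:
$$
\Psi(\gamma)=\epsilon\cdot(\gamma\circ\mu)
\quad\text{for all }\gamma\in\G^a_K.
$$
Given $\epsilon$, the isomorphism $\mu$ is unique. The only other such
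pairs are the Frobenius twists $(p^{-i}\epsilon,\Fr^i\circ\mu)$, $i\in\Z$.
\end{Theo}

Other choices of generators of $\Z_\ell(1)$ only rescale $\epsilon$.

The theorem belongs to a program of Bogomolov \cite{Bo}. In \cite{BT11} it
is deduced by induction from the case of surfaces \cite{BT08}. Pop's proof
\cite{P12a} goes through decomposition graphs and their rational quotients
\cite{P12b}. Both begin with the structure theorem for commuting pairs
\cite{BT02} and end with the fundamental theorem of projective geometry.
Two recent preprints of OpenAI treat all algebraically closed ground
fields, which we do not attempt. The first \cite{O1} uses the
Merkurjev--Suslin theorem, the structure theorem, and Pop's local and
global reconstruction theorems. The second \cite{O2}, for Milnor K-theory
modulo $\ell$, uses the structure theorem and a density theorem of Pop, and
then recovers the field operations from simultaneous values of rational
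functions.

None of these results is used here. Apart from textbook Galois theory,
valuation theory and algebraic geometry, we need only the classical
theorems stated in Section~\ref{sect:basic}. There are two main
simplifications.
\begin{itemize}
\item We do not classify commuting pairs. The only inertia elements we need
to recognize directly have a large centralizer. For these, one subtraction
(Lemma~\ref{lemm:rigid}) gives the relation from which a valuation ring is
built.
\item We do not reconstruct a lattice of functions or a projective
structure on it. We take a valuation of $L$ with residue field $l(\tau)$
and transport the relation $f+(1-f)=1$ for the lifts $f$ of $\tau$. The
resulting multiplicative map $\theta$ satisfies
$$
\theta(f+m)-\theta(f)=\theta(1+m)-1
$$
for $m$ in the maximal ideal. The right side is therefore additive in $m$,
and this is the field homomorphism (Section~\ref{sect:proof}).
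\end{itemize}
To our knowledge these two arguments are new. The steps between them adapt
known ideas, and we prove them in full. Lemma~\ref{lemm:ring} is a case of
the construction of valuations from rigid elements, due to Ware \cite{Wa}
and Arason, Elman and Jacob \cite{AEJ}. Topaz \cite{To} applied rigid
elements to commuting pairs, and the conclusion of Lemma~\ref{lemm:rigid}
also follows from that theory. The approximation by divisorial inertia in
Proposition~\ref{prop:curves} is an explicit case of Pop's \cite{P10}, and
the normalization of inertia on a curve is as in \cite{BT08,P12a}. The plan
of Section~\ref{sect:1-dim}, which bounds supports by the Hurwitz formula
and then uses the class group, comes from \cite{BT11}; the form of the
estimate with five fibers appears in \cite{O1}. Blowing up a smooth point
to produce rational subfields is an idea of Tamagawa recorded in \cite{CP},
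and a similar device is used in \cite{O2}. The use of principal units to
recover addition goes back to Uchida \cite{Uc}.

\section{Basic algebra and geometry}\label{sect:basic}

Statements about a single field $K$ apply to every function field, in
particular to $L$. Put $n=\dim K$. A \emph{model} of $K$ is a variety with
function field $K$. Subfields contain $k$, curves are smooth and
projective, and ``almost all'' means all but finitely many. We identify a
prime divisor $w$ of a normal model with its order function $K^*\to\Z$.

\begin{thm}[Tsen--Lang \cite{La52}]\label{thm:tsen}
A form of degree $d$ over $K$ in more than $d^n$ variables has a nontrivial
zero.
\end{thm}

Since $k^*$ is torsion, every valuation $\nu$ of $K$ is trivial on $k$. We
write $\mo_\nu$, $\mm_\nu$, $\Gamma_\nu$, $\KK_\nu$ for its ring, maximal
ideal, value group and residue field.

\begin{thm}[Abhyankar {\cite[VI, \S10.3]{Bou}}]\label{thm:abh}
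The rational rank of $\Gamma_\nu$ and the transcendence degree of
$\KK_\nu/k$ have sum at most $n$. If the sum is $n$, then $\Gamma_\nu$ is
free of finite rank and $\KK_\nu$ is a function field.
\end{thm}

\begin{thm}[Picard variety and theorem of the base
{\cite[IV, \S4]{La59}, \cite[Ch.~6, \S6]{La83}}]\label{thm:base}
The Weil divisor class group $\Cl(X)$ of a normal projective variety over
$k$ is an extension of a finitely generated group by the group of
$k$-points of an abelian variety.
\end{thm}

These $k$-points are torsion. So $\Cl(X)$ has finite rank, and on a curve
all classes of degree zero are torsion. Moreover, for $K=k(X)$ the group
\begin{equation}\label{eqn:unram}
\ker\bigl(K^*/K^{*\ell}\to\Div(X)/\ell\bigr)\simeq\Cl(X)[\ell]
\end{equation}
is finite. For a curve of genus $\mathsf g$ its order is
$\ell^{2\mathsf g}$.

For $n\ge 2$, a \emph{flag} is a chain
$X_0\supset X_1\supset\dots\supset X_{n-1}=C$ of smooth irreducible
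varieties, each a closed divisor in the preceding one, where $X_0$ is a
model of $K$ and $C$ is projective. Composing the successive divisorial
valuations gives a valuation of $K$ with value group $\Z^{n-1}$ and residue
field $k(C)$. A function invertible at the generic point of $C$ is a unit,
and its residue is its restriction to $C$.

\begin{thm}[Bertini {\cite[I, \S6]{Jou}}]\label{thm:bertini}
Let $X\subset\P^N$ be a normal projective variety of dimension $n\ge2$ and
$Z\subset X$ a reduced divisor. Then $n-1$ general hyperplanes cut out a
flag on the smooth locus of $X$. Its curve $C$ meets every component of
$Z$, and meets $Z$ transversally at smooth points of $Z$.
\end{thm}

The curve $C$ has degree $\deg X$, hence genus at most $(\deg X)^2$.

\begin{lemm}\label{lemm:hurwitz}
Let $h$ be a nonconstant function on a curve of genus $\mathsf g$. Suppose
that five of its fibers each have at most $b$ points of multiplicity prime
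to $\ell$. Then every fiber has at most $4\mathsf g+5b$ points.
\end{lemm}

\begin{proof}
As $p\ne\ell$, we may extract $p$-th roots and assume that $h$ is
separable, of degree $d$. Each of the five fibers has at most $b$ simple
points, so at most $(d+b)/2$ points. The Hurwitz formula gives
$2\mathsf g-2\ge-2d+5(d-b)/2$, whence $d\le4\mathsf g+5b$.
\end{proof}

\begin{lemm}\label{lemm:fibers}
Let $X$ be a normal model of $K$, let $E$ be a one-dimensional subfield
algebraically closed in $K$, and let $g\in K^*$. Suppose that at infinitely
many prime divisors of $X$ which are nontrivial on $E$, the function $g$ is
a unit whose residue is an $\ell$-th power. Then $g\in E^*K^{*\ell}$.
\end{lemm}

\begin{proof}
Suppose not. Then $K'=K(g^{1/\ell})$ has degree $\ell$ over $K$, and $E$ is
separably closed in $K'$. Indeed, otherwise $K'\subset KE^{\rm sep}$, and
since $\Gal(KE^{\rm sep}/K)=\Gal(E^{\rm sep}/E)$, Kummer theory would give
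$g\in E^*K^{*\ell}$.

Write $E=k(B)$ with $B$ a curve. Choose a dense open $U\subset X$ which
maps to $B$ and on which $g$ is invertible. Let $U'\to U$ be the cover
$z^\ell=g$. The generic fiber of $U'\to B$ is geometrically irreducible,
hence so are almost all fibers \cite[9.7.7]{EGA}. But almost all the given
divisors meet $U$ in components of fibers, and the cover splits over their
generic points. So infinitely many fibers of $U'\to B$ are reducible, a
contradiction.
\end{proof}

\section{Galois groups}\label{sect:gal}

The group $K^*/k^*$ embeds in the divisor group of a normal projective
model. It is therefore free, of infinite rank if $K\ne k$. We call the
elements of $\G^a_K=\Hom(K^*,\Z_\ell)$ \emph{characters}. They kill the
divisible group $k^*$, and the topology is that of pointwise convergence.
Thus $\G^a_K$ is a product of copies of $\Z_\ell$, with continuous dual
$$
\hat K^*=\varprojlim K^*/K^{*\ell^r}\ \supset\ (K^*/k^*)\otimes\Z_\ell .
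$$
We write this torsion-free module additively. As $p$ is invertible in
$\Z_\ell$, each $g\in\bar K^*$ has a class $[g]\in\hat K^*$, which vanishes
exactly when $g\in k^*$. The isomorphism dual to $\Psi$ is
$$
\Psi^*\colon\hat L^*\to\hat K^*,\qquad
\gamma(\Psi^*\eta)=(\Psi\gamma)(\eta).
$$

\begin{lemm}\label{lemm:pairs}
Both $\Psi$ and $\Psi^{-1}$ preserve commuting pairs.
\end{lemm}

\begin{proof}
Two elements of a topologically cyclic group always form a commuting pair.
Every other commuting pair lies in a member of $\Sigma_K$, respectively
$\Sigma_L$, by Zorn's lemma.
\end{proof}

\begin{defn}
Two characters $\gamma,\gamma'$ \emph{alternate} if
$$
\gamma(x)\gamma'(1-x)=\gamma(1-x)\gamma'(x)
\quad\text{for all }x\in K\setminus\{0,1\}.
$$
A character $\iota$ is \emph{rigid} if
$$
\iota(x)\,\iota(1-x)\,\bigl(\iota(x)-\iota(1-x)\bigr)=0
\quad\text{for all }x\in K\setminus\{0,1\}.
$$
\end{defn}

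Note that the rigid characters form a closed subset of $\G^a_K$.

\begin{lemm}\label{lemm:alt}
The members of a commuting pair alternate.
\end{lemm}

\begin{proof}
The Kummer classes of $x$ and $1-x$ have zero cup product in
$H^2(K,\Z/\ell^r)$, by the Steinberg relation \cite[\S4.6]{GS}. So they are
the superdiagonal entries of a representation of the absolute Galois group
by upper unitriangular $3\times3$ matrices over $\Z/\ell^r$. This
representation factors through $\G^c_K$. The commutator of lifts of
$\gamma,\gamma'$ has corner entry
$\gamma(x)\gamma'(1-x)-\gamma(1-x)\gamma'(x)$, which therefore vanishes
modulo every $\ell^r$.
\end{proof}

\begin{lemm}\label{lemm:finite}
A subgroup of $\G^a_K$ with infinite image in $\G^a_K/\ell$ contains two
characters which do not alternate.
\end{lemm}

\begin{proof}
Suppose that all pairs alternate. Choose $m>\ell^n$ members which are
independent modulo $\ell$. They define a surjection
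$\Phi\colon K^*\to\F_\ell^m$ such that $\Phi(x)$, $\Phi(y)$, $\Phi(x+y)$
lie on an affine line whenever all three are defined.

Let $x_1,\dots,x_m$ map to a basis $e_1,\dots,e_m$. By
Theorem~\ref{thm:tsen}, the form $\sum x_jT_j^\ell$ has a nontrivial zero.
Multiplying the $x_j$ by $\ell$-th powers and renumbering, we get
$x_1+\dots+x_r=0$, with $r\ge2$ and nonzero partial sums
$s_1,\dots,s_{r-1}$. If $\Phi(s_j)$ lies in the span of $e_1,\dots,e_j$ and
$j<r-1$, then $\Phi(s_{j+1})$ lies on the line through the distinct points
$\Phi(s_j)$ and $e_{j+1}$. By induction, $e_r=\Phi(-x_r)=\Phi(s_{r-1})$
lies in the span of $e_1,\dots,e_{r-1}$, which is absurd.
\end{proof}

\begin{lemm}\label{lemm:rigid}
Suppose that $\iota$ alternates with $\gamma_1$ and with $\gamma_2$, and
that $\gamma_1,\gamma_2$ do not alternate. Then $\iota$ is rigid.
\end{lemm}

\begin{proof}
Put $\Phi=(\gamma_1,\gamma_2)\colon K^*\to\Q_\ell^2$. For $a,b,z\in K^*$
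with $a+b=z$ we have
\begin{equation}\label{eqn:abz}
\iota(a/z)\,\Phi(b/z)=\iota(b/z)\,\Phi(a/z).
\end{equation}
Choose $y$ with $\Phi(y)$ and $\Phi(1-y)$ linearly independent. Then
\eqref{eqn:abz} forces $\iota(y)=\iota(1-y)=0$.

Suppose that $\alpha=\iota(x)$ and $\beta=\iota(1-x)$ are both nonzero. By
\eqref{eqn:abz}, $\Phi(x)/\alpha=\Phi(1-x)/\beta$; call this vector $e$.
Replacing $\Phi$ by $\Phi-\iota\cdot e$ preserves \eqref{eqn:abz},
$\Phi(y)$ and $\Phi(1-y)$. So we may assume $\Phi(x)=\Phi(1-x)=0$. Now
apply \eqref{eqn:abz} to the two decompositions of the nonzero element
$$
z=x+(-y)=(x-1)+(1-y).
$$
We obtain
$$
\alpha\,\Phi(z)=(\alpha-\iota(z))\,\Phi(y),\qquad
\beta\,\Phi(z)=(\beta-\iota(z))\,\Phi(1-y).
$$
By independence $\Phi(z)=0$, and hence $\alpha=\iota(z)=\beta$.
\end{proof}

\section{Valuations}\label{sect:val}

For a valuation $\nu$ of $K$ put
$$
\I_\nu=\{\gamma\in\G^a_K\mid\gamma(\mo_\nu^*)=0\}\ \subset\
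\D_\nu=\{\gamma\in\G^a_K\mid\gamma(1+\mm_\nu)=0\}.
$$
The rank of $\I_\nu=\Hom(\Gamma_\nu,\Z_\ell)$ is at most the rational rank
of $\Gamma_\nu$, and $\G^a_K/\I_\nu$ is torsion-free.

\begin{lemm}\label{lemm:local}
\begin{enumerate}
\item Each element of $\I_\nu$ forms a commuting pair with each element of
$\D_\nu$.
\item Suppose $\Gamma_\nu\simeq\Z^r$ as a group. Then restriction to units
identifies $\D_\nu/\I_\nu$ with $\Hom(\KK_\nu^*,\Z_\ell)$. Every character
forming a commuting pair with all of $\I_\nu$ lies in $\D_\nu$.
\item Suppose that $\nu$ is nontrivial on a one-dimensional subfield $E$.
Then $\D_\nu$ kills the $\nu$-units of $E$, and any two elements of
$\D_\nu$ are linearly dependent on $E^*$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We use ramification theory \cite[Ch.~5]{EP}. Let $T\subset Z$ be
inertia and decomposition groups of $\nu$ in the absolute Galois group.
Their fixed fields have value group $\Gamma_\nu$, and that of $Z$ has
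residue field $\KK_\nu$. So characters in $\I_\nu$ and $\D_\nu$ extend to
these respective fields, that is, they lift to $T$ and $Z$. The group $Z$
acts on the tame quotient of $T$ through its action on roots of unity,
which is trivial. Hence $[Z,T]$ is a pro-$p$ group, with trivial image in
$\G_K$.

(2) The first claim holds because $K^*\to\Gamma_\nu$ splits. For
$0\ne x\in\mm_\nu$ there is $\iota\in\I_\nu$ with $\iota(x)\ne0$, while
$\iota(1-x)=0$. A character alternating with $\iota$ thus kills $1-x$.

(3) The restriction of $\nu$ to $E$ is discrete with residue field $k$, so
its units lie in $k^*(1+\mm_\nu)$.
\end{proof}

\begin{lemm}\label{lemm:ring}
Let $\I\subset\D$ be subgroups of $\G^a_K$. Suppose that every element of
$\I$ is rigid and alternates with all of $\D$. Then $\I\subset\I_\nu$ and
$\D\subset\D_\nu$ for some valuation $\nu$.
\end{lemm}

\begin{proof}
Let $T\subset H\subset K^*$ be the common kernels of $\D$ and of $\I$. Then
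$-1\in T$, and $K^*/H$ is torsion-free. If $\iota\in\I$ and $\iota(x)\ne0$,
then $\iota(1-x)/\iota(x)$ is $0$ or $1$, and alternation with $\D$ gives
\begin{equation}\label{eqn:rigid}
1-x\in T\cup xT\qquad\text{for all }x\in K^*\setminus H.
\end{equation}
Put $S=\{x\in K^*\setminus H\mid1-x\in T\}$. By \eqref{eqn:rigid}, for
$x\notin H$ exactly one of $x,x^{-1}$ lies in $S$. Let $SS$ be the set of
products of two elements of $S$, and put
$$
M=S\cup SS,\qquad \mo=\{0\}\cup\{x\in K^*\mid x^{-1}\notin M\}.
$$

(a) \emph{We have $1-M\subset T$.} Let $s,t\in S$. From
$1-st=(1-s)+s(1-t)$ and \eqref{eqn:rigid} we get $1-st\in T\cup sT$.
Likewise $1-st\in T\cup tT$. If $1-st\notin T$, then $(1-st)T=sT=tT$. Then
$st\in s^2T$ lies outside $H$, so $1-st\in stT$, forcing $t\in T$. This is
impossible. It follows also that $1\notin M$ and $M\setminus H=S$.

(b) \emph{We have $MM\subset M$.} Given $s,t,u\in S$, one of $st,su,tu$
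lies outside $H$, because $s^2\notin H$. That product lies in $S$, so
$stu\in SS$. In particular $-1\notin M$, and $M$ never contains both $x$
and $x^{-1}$.

(c) \emph{A nonzero $x$ lies in $\mo$ if and only if $xM\subset M$.} If
$xM\subset M$, then $x^{-1}\notin M$, as $1\notin M$. Conversely, let
$x^{-1}\notin M$. If $x\notin H$, then $x\in S$ and (b) applies. If
$x\in H$ and $s\in S$, then $xs\notin H$, and $(xs)^{-1}\notin S$ because
$s\cdot(xs)^{-1}\notin M$. So $xS\subset S$.

(d) \emph{No two elements of $M$ have sum $1$.} By (a), both would lie in
$T$, so neither would lie in $S$. This already shows that
$(1-t)^{-1}\in\mo$ for $t\in S$. It remains to exclude $st+s't'=1$ with
$s,t,s',t'\in S$. By symmetry assume $s'/s\in\mo$. Then (c) and (a) give
$$
1-s^{-1}=(1-t)\bigl(1-t'\cdot(s'/s)\cdot(1-t)^{-1}\bigr)\in T.
$$
So both $s$ and $s^{-1}$ lie in $S$, a contradiction.

By (b) and (c), the set $\mo$ is closed under multiplication, contains
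$-1$, and contains $x$ or $x^{-1}$ for each $x\in K^*$. If $x\in\mo$ and
$1-x\notin\mo$, then $(1-x)^{-1}$ and $-x(1-x)^{-1}$ lie in $M$, against
(d). So $1-\mo\subset\mo$. Writing $x+y=x(1+y/x)$ with $y/x\in\mo$, we see
that $\mo$ is a valuation ring. Its maximal ideal is $\mm=M\cup\{0\}$, so
$\mo^*\subset H$ and $1+\mm\subset T$.
\end{proof}

\begin{prop}\label{prop:transport}
Let $\nu$ be a valuation of $K$ such that $\Gamma_\nu\simeq\Z^r$ and
$\KK_\nu$ is a function field other than $k$. Then the elements of
$\Psi(\I_\nu)$ are rigid, and $L$ has a valuation $\nu'$ with
$$
\Psi(\I_\nu)\subset\I_{\nu'},\qquad\Psi(\D_\nu)\subset\D_{\nu'},\qquad
\LL_{\nu'}\ne l.
$$
\end{prop}

\begin{proof}
The elements of $\Psi(\I_\nu)$ alternate with those of $\Psi(\D_\nu)$, by
Lemmas~\ref{lemm:local}(1), \ref{lemm:pairs} and~\ref{lemm:alt}. By
Lemma~\ref{lemm:local}(2), $\D_\nu$ has infinite image in $\G^a_K/\ell$. So
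$\Psi(\D_\nu)$ contains a pair which does not alternate
(Lemma~\ref{lemm:finite}). Lemma~\ref{lemm:rigid} now gives rigidity, and
Lemma~\ref{lemm:ring} gives $\nu'$. If $\LL_{\nu'}=l$, then
$\D_{\nu'}=\I_{\nu'}$ has finite rank, whereas $\D_\nu$ does not.
\end{proof}

\begin{prop}\label{prop:curves}
We have $\dim L=\dim K=n$. Let $\nu$ be the valuation of a flag of $K$,
with curve $C$. There is a valuation $\nu'$ of $L$, with
$\Gamma_{\nu'}\simeq\Z^{n-1}$ and residue field $l(C')$ for a curve $C'$,
such that
$$
\Psi(\I_\nu)=\I_{\nu'},\qquad\Psi(\D_\nu)=\D_{\nu'}.
$$
The induced isomorphism $\Psi_\nu\colon\G^a_{k(C)}\to\G^a_{l(C')}$
satisfies
$$
\Psi_\nu(\ord_P)=\epsilon\cdot\ord_{P'}\qquad(P\in C)
$$
for a bijection $P\mapsto P'$ of closed points and a single
$\epsilon\in\Z_\ell^*$. The curves $C$ and $C'$ have the same genus.
\end{prop}

\begin{proof}
Flags exist by Theorem~\ref{thm:bertini}. Take $\nu'$ from
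Proposition~\ref{prop:transport}. Its rational rank is at least $n-1$ and
its residue field is transcendental over $l$, so $\dim L\ge n$ by
Theorem~\ref{thm:abh}. Exchanging $K$ and $L$ gives equality. By the same
theorem, $\Gamma_{\nu'}\simeq\Z^{n-1}$ and $\LL_{\nu'}=l(C')$. Now
$\I_{\nu'}/\Psi(\I_\nu)$ is torsion-free of rank zero, hence trivial. Then
$\Psi(\D_\nu)=\D_{\nu'}$ by Lemmas~\ref{lemm:local} and~\ref{lemm:pairs}.

Let $P\in C$. Choose local parameters $t_1,\dots,t_n$ on $X_0$ at $P$ such
that $X_i$ is given by $t_1=\dots=t_i=0$. For a nonzero $g$ regular at $P$,
let $(e_1(g),\dots,e_n(g))$ be the lexicographically least exponent in its
power series. The $e_i$ extend to characters, $\nu=(e_1,\dots,e_{n-1})$,
and $e_n\in\D_\nu$ lifts $\ord_P$. Let $w_r$ be the weighted order at $P$
in which $t_i$ has weight $\ell^{r(n-i)}$. This valuation has value group
$\Z$, and its residue field is purely transcendental of dimension $n-1$.
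So $\Psi(w_r)$ is rigid, by Proposition~\ref{prop:transport}. For fixed $g$
and large $r$,
$$
w_r(g)=\sum_{i=1}^n\ell^{r(n-i)}e_i(g)\equiv e_n(g)\pmod{\ell^r}.
$$
Thus $w_r\to e_n$, and $\Psi(e_n)$ is rigid. So is the character
$\Psi_\nu(\ord_P)$ that it induces on $l(C')$. Apply Lemma~\ref{lemm:ring}
to $l(C')$, with $\I=\D$ generated by this character. We find
$$
\Psi_\nu(\ord_P)=\epsilon_{P'}\ord_{P'}
$$
for some $P'\in C'$. Here $\epsilon_{P'}$ is a unit, since $\ord_P$ is not
divisible by $\ell$. The map $P\mapsto P'$ is injective, since orders at
distinct points are linearly independent.

Put $\epsilon_Q=0$ for $Q\in C'$ outside its image. The series
$\sum_P\ord_P$ converges to $0$, hence $\sum_Q\epsilon_Q\ord_Q=0$. For any
$Q_1,Q_2\in C'$, a nonzero multiple of $Q_1-Q_2$ is principal, so
$\epsilon_{Q_1}=\epsilon_{Q_2}$. Therefore the map is onto and
$\epsilon_Q$ is constant. Finally, the dual of $\Psi_\nu$ identifies the
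groups \eqref{eqn:unram} of $C$ and $C'$, so the genera agree.
\end{proof}

\section{$\ell$-adic divisors}\label{sect:ella}

Fix a normal projective model $X\subset\P^N$ of $K$. The \emph{support}
$\supp(\xi)$ of $\xi\in\hat K^*$ is the set of prime divisors $w$ of $X$
with $w(\xi)\ne0$. It may be infinite.

\begin{lemm}\label{lemm:corank}
The module $(K^*/k^*)\otimes\Z_\ell$ has finite corank in the module of all
elements of $\hat K^*$ with finite support.
\end{lemm}

\begin{proof}
Let $\mathcal T$ be the module of elements with empty support. It is
$\ell$-adically separated, and $\mathcal T/\ell$ embeds in the finite group
\eqref{eqn:unram}. So $\mathcal T$ is finitely generated. Modulo
$\mathcal T+(K^*/k^*)\otimes\Z_\ell$, the elements with finite support
embed in $\Cl(X)\otimes\Z_\ell$, which has finite rank.
\end{proof}

\begin{lemm}\label{lemm:frob}
Let $y_1,y_2$ be closed points of an affine model $Y$ of $L$. Let
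$\mu_1,\mu_2\colon L\to\bar K$ be field embeddings and
$\epsilon_1,\epsilon_2\in\Z_\ell^*$. Suppose that
\begin{equation}\label{eqn:agree}
\epsilon_1[\mu_1(u)]=\epsilon_2[\mu_2(u)]
\end{equation}
for all $u\in l[Y]$ vanishing at neither point. Then
$\mu_1=\Fr^i\circ\mu_2$ and $\epsilon_2=p^i\epsilon_1$ for some $i\in\Z$.
In particular, \eqref{eqn:agree} holds on all of $L^*$.
\end{lemm}

\begin{proof}
The constants are the elements algebraic over the prime field, so
$\mu_j(l)=k$. Any $g\in\bar K\setminus k$ equals $g_0^{p^e}$ with $e\in\Z$
and $g_0\in K\setminus K^p$. The form $dg_0$ vanishes along only finitely
many prime divisors of $X$. Hence, for almost all $c\in k$, every zero of
$g-c$ has order $p^e$.

Take a nonconstant $f\in l[Y]$ and put $u=f-a$. For almost all $a\in l$,
equation \eqref{eqn:agree} holds, the zeros of $\mu_1(u)$ and $\mu_2(u)$
have orders in $p^{\Z}$, and no zero of $\mu_1(u)$ is a pole of $\mu_2(f)$.
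Evaluating \eqref{eqn:agree} at a zero of $\mu_1(u)$ gives
$\epsilon_2=p^i\epsilon_1$. Replacing $\mu_2$ by $\Fr^i\circ\mu_2$, we may
assume $\epsilon_1=\epsilon_2$.

For any such $f$ and almost all $a$, equation \eqref{eqn:agree} applies to
$u$ and to $1+u$. So $\mu_1(u)=c\mu_2(u)$ and $1+\mu_1(u)=c'(1+\mu_2(u))$
with $c,c'\in k^*$. As $\mu_2(u)\notin k$, we get $c=c'=1$. These elements
$u$ generate the field $L$, so $\mu_1=\mu_2$.
\end{proof}

\section{One-dimensional subfields}\label{sect:1-dim}

Let $f\in L\setminus l$ be such that the functions $f-a$, $a\in l$, are
linearly independent in $L^*/L^{*\ell}$. Put
$$
\xi_a=\Psi^*[f-a]\in\hat K^*.
$$
The $\xi_a$ are independent modulo $\ell$, hence also over $\Z_\ell$. Since
\eqref{eqn:unram} is finite, their divisors span an infinite subspace of
$\Div(X)/\ell$.

\begin{prop}[Supports]\label{prop:support}
Each $\xi_a$ has finite support.
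\end{prop}

We first draw the consequence that we need.

\begin{prop}[Image of a pencil]\label{prop:pencil}
There is a one-dimensional subfield $E$, algebraically closed in $K$, such
that all $\xi_a$ lie in $\hat E^*\subset\hat K^*$.
\end{prop}

\begin{proof}
The set $W=\bigcup_a\supp(\xi_a)$ is infinite. Let $V\subset\hat K^*$ be
the submodule of elements killed by $\D_w$ for almost all $w\in W$.

We claim that $\xi_a\in V$. By Proposition~\ref{prop:support}, almost every
$w\in W$ has $w(\xi_a)=0$ and $w(\xi_b)\ne0$ for some $b\ne a$. For
$\gamma\in\D_w$, the characters $\Psi(w)$ and $\Psi(\gamma)$ alternate.
Evaluating at $x=(f-a)/(b-a)$ gives
$$
w(\xi_a)\gamma(\xi_b)=w(\xi_b)\gamma(\xi_a).
$$
So $\gamma(\xi_a)=0$, as claimed.

By Lemma~\ref{lemm:corank}, some nonzero linear combination $\xi$ of the
$\xi_a$ lies in $(K^*/k^*)\otimes\Z_\ell$. Write $\xi=\sum\alpha_j[h_j]$,
with $\alpha_j\in\Z_\ell$ linearly independent over $\Z$, $h_j\in K^*$, and
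$h_1\notin k$. For almost all $w\in W$ the $h_j$ are units, and since
$\xi\in V$, their residues satisfy $\sum\alpha_j[h_j|_w]=0$ in
$\hat\KK_w^*$. The group $\KK_w^*/k^*$ is free, so every $h_j|_w$ is
constant. Let $E$ be the algebraic closure of $k(h_1)$ in $K$. We have
shown that almost all $w\in W$ are nontrivial on $E$. By
Lemma~\ref{lemm:local}(3), $[e]\in V$ for all $e\in E^*$.

Now let $\eta\in V$, and let $g\in K^*$ represent $\eta$ modulo $\ell$. For
almost all $w\in W$, the function $g$ is a unit, and all characters of
$\KK_w^*$ vanish modulo $\ell$ on its residue. That residue is then an
$\ell$-th power. Lemma~\ref{lemm:fibers} gives $\eta=[e_0]+\ell\eta_1$ with
$e_0\in E^*$. As $\Z_\ell$ is torsion-free, $\eta_1\in V$. Repeating this,
we get $\eta=\sum\ell^r[e_r]\in\hat E^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Fix distinct $a_1,\dots,a_5\in l$ such that the divisors of $\xi_{a_1}$ and
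$\xi_{a_2}$ are independent modulo $\ell$. Let $g_i\in K^*$ represent
$\xi_{a_i}$ modulo $\ell$. Let $b$ be the degree in $\P^N$ of the union of
the supports of the $g_i$.

Given $a\in l$ and $r\ge1$, let $g\in K^*$ represent $\xi_a$ modulo
$\ell^r$. Apply Theorem~\ref{thm:bertini} to the union $Z$ of the supports
of $g,g_1,\dots,g_5$, and apply Proposition~\ref{prop:curves} to the
resulting flag. For $P\in C$ choose a lift $\delta_P\in\D_\nu$ of $\ord_P$.
For $h\in\{g,g_1,\dots,g_5\}$, transversality gives
\begin{equation}\label{eqn:trans}
\delta_P(h)=
\begin{cases}
w(h)&\text{if $P$ lies on the component $w$ of $Z$},\\
0&\text{if $P\notin Z$.}
\end{cases}
\end{equation}
As $C$ meets every component of $Z$, some two of the $\delta_P$ are
linearly independent on $\xi_{a_1},\xi_{a_2}$. By
Lemma~\ref{lemm:local}(3), $\nu'$ is trivial on $l(f)$. So $f$ has a
nonconstant residue $f_0\in l(C')$, and
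\begin{equation}\label{eqn:orders}
\delta_P(\xi_c)=\epsilon\cdot\ord_{P'}(f_0-c)\qquad(P\in C,\ c\in l).
\end{equation}

By \eqref{eqn:trans} and \eqref{eqn:orders}, the fiber of $f_0$ over each
$a_i$ has at most $b$ points of multiplicity prime to $\ell$. The genus of
$C'$ is at most $(\deg X)^2$. By Lemma~\ref{lemm:hurwitz}, the function
$f_0-a$ has at most $8(\deg X)^2+10b$ zeros and poles. By the same two
equations, this number bounds the number of prime divisors $w$ of $X$ with
$w(\xi_a)\not\equiv0\pmod{\ell^r}$. The bound does not depend on $r$.
\end{proof}

\section{Proof}\label{sect:proof}

We now prove Theorem~\ref{thm:main}. Let $Y$ be a smooth affine model of
$L$.

\medskip
\emph{Step 1. A rational residue curve.}
Blow up a closed point $y\in Y$, and complete the exceptional divisor to a
flag by linear subspaces $\P^{n-1}\supset\dots\supset\P^1=C'$. Its
valuation $\nu'$ is nontrivial and satisfies
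\begin{equation}\label{eqn:units}
\mathcal O_{Y,y}^*\subset l^*(1+\mm_{\nu'}).
\end{equation}
Proposition~\ref{prop:curves}, applied to $\Psi^{-1}$, provides a valuation
$\nu$ of $K$ with a residue curve $C$ of genus zero, a bijection
$P\mapsto P'$, and a unit $\epsilon$ with
$\Psi_\nu(\ord_P)=\epsilon\ord_{P'}$. Choose coordinates $t$ on $C$ and
$\tau$ on $C'$ such that the points $0,1,\infty$ correspond. The bijection
then restricts to a bijection $\phi\colon l\to k$ fixing $0$ and $1$. An
element of $\widehat{k(t)}^*$ is determined by its orders, so
\begin{equation}\label{eqn:line}
\Psi_\nu^*[\tau-a]=\epsilon\,[t-\phi(a)]\qquad(a\in l).
\end{equation}
We extend $\nu$ to $\bar K$ in the unique way.

\medskip
\emph{Step 2. Lifts of the coordinate.}
Let $f\in\mo_{\nu'}$ be any lift of $\tau$. We claim that some lift
$g\in\bar K$ of $t$ satisfies
\begin{equation}\label{eqn:lift}
\Psi^*[f]=\epsilon\,[g],\qquad\Psi^*[1-f]=\epsilon\,[1-g].
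\end{equation}
The $f-a$ are independent modulo $\ell$-th powers, because their residues
are. By Proposition~\ref{prop:pencil}, all $\xi_a=\Psi^*[f-a]$ lie in
$\hat E^*$ for a one-dimensional subfield $E$. They are killed by $\I_\nu$.
Their residues, meaning their restrictions to $\D_\nu/\I_\nu$, are given by
\eqref{eqn:line}. Hence for $P\ne Q$ in $C$, lifts of $\ord_P$ and $\ord_Q$
to $\D_\nu$ are linearly independent on $E^*$.

By Lemma~\ref{lemm:local}(3), $\nu$ is trivial on $E$, so the residue map
embeds $E$ in $k(t)$. By the same independence, the corresponding morphism
of curves is injective on points. Thus $k(t)/E$ is purely inseparable. It
follows that $t$ has a lift $g\in\bar E$, and that the residue map
$\hat E^*\to\widehat{k(t)}^*$ is bijective. The two sides of each equation
in \eqref{eqn:lift} lie in $\hat E^*$ and have the same residue. This
proves the claim.

\medskip
\emph{Step 3. Addition.}
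Let $\Lambda'\subset L^*$ be the group of $\nu'$-units with residue in
$\tau^{\Z}(1-\tau)^{\Z}$. Let $\Lambda\subset\bar K^*$ be the group of
$\nu$-units with residue in $t^{\Z}(1-t)^{\Z}$. Neither contains a constant
other than $1$, so they embed in $\hat L^*$ and $\hat K^*$. Every principal
unit is a quotient of two lifts of $\tau$. So $\Lambda'$ is generated by
the elements $f$ and $1-f$, where $f$ lifts $\tau$. By \eqref{eqn:lift},
$\epsilon^{-1}\Psi^*$ restricts to an injective homomorphism
$\theta\colon\Lambda'\to\Lambda$ such that
$$
\theta(f)+\theta(1-f)=1\quad\text{for every lift $f$ of $\tau$.}
$$
Let $m\in\mm_{\nu'}$. Apply this relation to the lift $(f+m)/(1+m)$ and
multiply by $\theta(1+m)$. We get $\theta(f+m)+\theta(1-f)=\theta(1+m)$,
that is,
$$
\theta(f+m)-\theta(f)=\theta(1+m)-1=:\mu(m).
$$
The right side does not depend on $f$. Using the lifts $f$ and $f+m_1$ we
find
$$
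\mu(m_1+m_2)=\mu(m_1)+\mu(m_2).
$$
Expanding $\theta\bigl((1+m_1)(1+m_2)\bigr)=\theta(1+m_1)\theta(1+m_2)$
then gives
$$
\mu(m_1m_2)=\mu(m_1)\mu(m_2).
$$
The map $\mu$ is injective, and every element of $L$ is a quotient of
elements of $\mm_{\nu'}$. So $\mu(m_1/m_2)=\mu(m_1)/\mu(m_2)$ defines a
field embedding $\mu\colon L\to\bar K$. In particular the characteristics
agree, and $\mu(l)=k$. Since $\mu=\theta$ on $1+\mm_{\nu'}$, the inclusion
\eqref{eqn:units} shows that
\begin{equation}\label{eqn:final}
\Psi^*[u]=\epsilon\,[\mu(u)]
\end{equation}
for all $u\in\mathcal O_{Y,y}^*$.

\medskip
\emph{Step 4. Moving the point.}
Each closed point $y\in Y$ yields such a pair $(\epsilon_y,\mu_y)$. By
Lemma~\ref{lemm:frob}, the map $u\mapsto\epsilon_y[\mu_y(u)]$ on $L^*$ does
not depend on $y$. Every $u\in L^*$ is invertible at some point of $Y$. So
\eqref{eqn:final} holds on all of $L^*$ with a single pair
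$(\epsilon,\mu)$. Dually, $\Psi(\gamma)=\epsilon\cdot(\gamma\circ\mu)$.

\medskip
\emph{Step 5. Bijectivity and uniqueness.}
Extend $\mu$ to $\bar L$. The same construction for $\Psi^{-1}$ gives a
unit $\epsilon'$ and an embedding $\mu'\colon\bar K\to\bar L$, and then
$\epsilon\epsilon'[\mu\mu'(g)]=[g]$ for all $g\in K^*$. By
Lemma~\ref{lemm:frob}, with $K$ in place of $L$, the map $\mu\mu'$ is a
power of Frobenius. Hence $\mu\colon\bar L\to\bar K$ is surjective. The
same lemma shows that any two pairs $(\epsilon,\mu)$ differ by a Frobenius
twist, so that $\epsilon$ determines $\mu$. \qed

\end{document}
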